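\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\MU}{{\mathrm{MU}}}
\newcommand{\m}{{\mathrm{m}}}

\title{Nets of skew forms and prime Fano threefolds\\ of genus 12 with a $\Gm$-action}
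\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuznetsov and Prokhorov found the isomorphism classes and the automorphism groups of prime Fano threefolds of genus~12 with a $\Gm$-action. We deduce their theorem from Mukai's model of a threefold of genus~12 by a short argument in linear algebra.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is $\CC$ throughout. A smooth projective threefold $X$ is a \emph{prime Fano threefold of genus~$12$} if $-K_X$ is ample, generates $\Pic(X)$, and satisfies $(-K_X)^3=22$. One example is the Mukai--Umemura threefold $X^\MU$, on which $\PGL_2$ acts faithfully~\cite{MU83}.

This note is about the classification of those threefolds on which the torus $\Gm$ acts faithfully. It is due to Kuznetsov and Prokhorov~\cite{KP18}, who built on~\cite{Pro90,KPS18}. Other proofs appear in~\cite{DFK25} and, for any characteristic, in~\cite{IKTT26}. The answer involves the following curve and quadrics.

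Let $\Gm$ act on the space $\PP^4$ with coordinates $y_0,y_1,y_3,y_5,y_6$ by $y_i\mapsto t^iy_i$. The orbit of the point $(1:1:1:1:1)$ is dense in the smooth rational sextic
\begin{equation}\label{eq:gamma}
\Gamma=\{(t_0^6:t_0^5t_1:t_0^3t_1^3:t_0t_1^5:t_1^6)\mid (t_0:t_1)\in\PP^1\}.
\end{equation}
The only quadratic monomials that share a weight are $y_0y_6$, $y_1y_5$ and $y_3^2$, so the quadrics containing $\Gamma$ are
\begin{equation}\label{eq:pencil}
Q_u=\{u_0(y_0y_6-y_3^2)+u_1(y_3^2-y_1y_5)=0\},\qquad u=u_0/u_1\in\PP^1 .
\end{equation}
The singular ones are $Q_0$, $Q_1$ and $Q_\infty$.

\begin{theorem}[Kuznetsov--Prokhorov]\label{main}
Every prime Fano threefold of genus~$12$ with a faithful $\Gm$-action canonically determines a smooth quadric $Q_u\supset\Gamma$. This gives a bijection from the set of isomorphism classes of such threefolds to $\PP^1\setminus\{0,1,\infty\}$.

Let $X^\m(u)$ be the threefold with quadric $Q_u$. Then $X^\m(-1/4)\cong X^\MU$, and
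\[
\Aut(X^\m(u))\cong
\begin{cases}
\PGL_2 & \text{for } u=-1/4,\\
\Gm\rtimes\ZZ/2\ZZ & \text{for } u\ne-1/4,
\end{cases}
\]
with $\ZZ/2\ZZ$ acting on $\Gm$ by $t\mapsto t^{-1}$.
\end{theorem}

The proofs in~\cite{KP18,DFK25,IKTT26} rest on the double projection from a line, on the classification of rational quintic curves with infinite stabilizer in the quintic del Pezzo threefold, and on a second birational map, to a quadric. The proof below uses no birational transformations and no Hilbert schemes. Apart from the existence of $X^\MU$, its one input is Mukai's description of an arbitrary threefold of genus~12 by a net of skew forms in seven variables. (Mukai's theory also enters~\cite{KP18}, through the description of conics in~\cite[Appendix~B]{KPS18}.)

Several ingredients are known. The plane quartic attached to a net comes from Mukai~\cite{Muk92} and Schreyer~\cite{Sch01}. Donaldson~\cite[\S5.3]{Don08} and Dinew, Kapustka and Kapustka~\cite[\S2.3]{DKK17} obtained the normal form~\eqref{eq:net} for nets invariant under the action with weights $-3,\dots,3$. The paper~\cite{DKK17} also shows, with the help of a computer, that the quartics are pairs of tangent conics, and finds the additional involution. Our main observation is that the Pfaffian complex of a net forces these weights for \emph{every} faithful $\Gm$-action. After that, smoothness, the quartic and the pair $(Q_u,\Gamma)$ can all be read off one $3\times7$ matrix.

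The automorphism groups are treated in Corollary~\ref{cor:aut}, the bijection in Corollary~\ref{cor:bijection}, and the Mukai--Umemura threefold in Proposition~\ref{prop:mu}. Section~\ref{sec:remarks}, which the proof does not use, shows that our bijection is the same as that of~\cite{KP18}.

\section{A net of skew forms}\label{sec:net}

Fix a vector space $V$ of dimension~7. A \emph{net} is a three-dimensional subspace $N\subset\Lambda^2V^\vee$. It is \emph{nondegenerate} if all its nonzero elements have rank~6. Let $\cU$ be the tautological bundle on $\Gr(3,V)$, and let
\[
X_N\subset\Gr(3,V)
\]
be the zero scheme of the natural section of $N^\vee\otimes\Lambda^2\cU^\vee$. Its points are the subspaces isotropic for all forms in $N$. Locally it is given by 9 equations in a smooth variety of dimension~12.

\begin{theorem}[\cite{Muk92}, \cite{BKM24,BKM25}]\label{thm:mukai}
\leavevmode
\begin{enumerate}
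\item[\rm(i)] Every prime Fano threefold of genus~$12$ is isomorphic to $X_N$ for a nondegenerate net~$N$. Conversely, if $X_N$ is smooth of dimension~$3$, it is a prime Fano threefold of genus~$12$.
\item[\rm(ii)] Every isomorphism $X_N\to X_{N'}$ of such threefolds is induced by a unique element of $\PGL(V)$, and this element takes $N$ to $N'$.
\end{enumerate}
\end{theorem}

\begin{proof}
The existence and uniqueness of the model are the case $g=12$ of~\cite[Theorem~1.1]{BKM25}. We recall the standard arguments that give the converse in~(i) and the form~(ii) of uniqueness.

The nets for which $X_N$ is a smooth threefold form an open, hence connected, subset of $\Gr(3,\Lambda^2V^\vee)$, and by adjunction $-K_{X_N}$ is the Pl\"ucker class. So all these threefolds are Fano deformations of a prime Fano threefold of genus~12, and have the same Picard group and degree.

For such a threefold $X=X_N$, the Koszul resolution and Bott's theorem give\footnote{The terms of the resolution are sums of Schur functors $\Sigma^\mu\cU$ with $\mu=(\lambda_1+\lambda_2,\lambda_1+\lambda_3,\lambda_2+\lambda_3)$ and $3\ge\lambda_1\ge\lambda_2\ge\lambda_3\ge0$. A bundle $\Sigma^\mu\cU$ is acyclic if the triple $(\mu_1+2,\mu_2+1,\mu_3)$ has an entry in $\{3,4,5,6\}$. For $\lambda\neq0$ the triple has an entry 4 or 5 unless it is $(3,2,0)$, $(6,3,2)$ or $(8,7,6)$. So, by Pieri's rule, after tensoring with $\cU$, $\cU\otimes\cU^\vee$, $\cU^\vee$ or $\Lambda^2\cU^\vee$, the only summand with $\lambda\ne0$ that is not acyclic is $N\otimes\cO\subset N\otimes\Lambda^2\cU\otimes\Lambda^2\cU^\vee$.}
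\[
H^\bullet(X,\cU)=0,\quad \Ext_X^\bullet(\cU,\cU)=\CC,\quad
H^\bullet(X,\cU^\vee)=V^\vee,\quad H^\bullet(X,\Lambda^2\cU^\vee)=\Lambda^2V^\vee/N,
\]
all in degree~0. By~\cite[Theorem~1.1]{BKM24}, there is only one acyclic exceptional bundle on $X$ of rank~3 with $c_1=K_X$ whose dual is globally generated, has $h^0=7$, and has no higher cohomology. Hence an isomorphism $X_N\to X_{N'}$ identifies the tautological bundles, uniquely up to a scalar. The last two equalities recover $V$ and $N$ from the bundle.
\end{proof}

Thus $\Aut(X_N)\cong G_N/\CC^\times$ as algebraic groups, where $G_N\subset\GL(V)$ is the stabilizer of $N$. We study this group through the Pfaffian complex of Buchsbaum and Eisenbud~\cite{BE77}.

\begin{lemma}\label{lem:pfaffian}
Let $N$ be a nondegenerate net. Up to a scalar, there is exactly one nonzero homogeneous cubic map $\kappa\colon N\to V$ with $\kappa(\omega)\in\ker\omega$ for all $\omega$, and $\kappa(\omega)\neq0$ for $\omega\ne0$. For some characters $\alpha,\beta$ of $G_N$ there are $G_N$-equivariant exact sequences
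\begin{gather}
0\to S^2N^\vee\to S^2N\otimes\beta\to0,\label{eq:deg2}\\
0\to V^\vee\otimes\alpha\to S^3N^\vee\to N\otimes\beta\to0,\label{eq:deg3}\\
V^\vee\otimes N^\vee\otimes\alpha\to S^4N^\vee\xrightarrow{\ \varphi\ }\beta\to0,\label{eq:deg4}
\end{gather}
in which $e\in V^\vee$ is sent to the cubic form $e\circ\kappa$.
\end{lemma}

\begin{proof}
On the plane $\PP(N)$ the net gives a map $V\otimes\cO(-1)\to V^\vee\otimes\cO$ of constant rank~6. If its kernel is $\cO(-k)$, then by skew-symmetry its cokernel is $\cO(k-1)$, and comparing first Chern classes we get $k=4$. So there is an exact sequence
\[
0\to\cO(-4)\xrightarrow{\ \kappa\ }V\otimes\cO(-1)\to V^\vee\otimes\cO\xrightarrow{\ \kappa^\vee\ }\cO(3)\to0,
\]
which proves the first claim. The sequence is $G_N$-equivariant once the two outer terms are twisted by suitable characters.

Tensor it with $\cO(d)$, where $d\in\{-1,0,1\}$. The two middle terms have no higher cohomology. Therefore the map $V^\vee\otimes H^0(\cO(d))\to S^{d+3}N^\vee$ has cokernel
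\[
H^2(\cO(d-4))\cong S^{1-d}N\otimes\det N .
\]
Its kernel is $V\otimes H^0(\cO(d-1))$, which is zero for $d\le0$. The three values of $d$ give the three sequences.
\end{proof}

By~\eqref{eq:deg4}, $\varphi$ is the only linear functional on $S^4N^\vee$, up to a scalar, that kills all multiples of the components of $\kappa$. It defines a quartic curve in $\PP(N^\vee)$ with equation
\[
F_N(z)=\varphi(z^4),\qquad z\in N^\vee .
\]

\begin{corollary}\label{cor:quartic}
Let $N$ and $N'$ be nondegenerate nets such that $X_N$ and $X_{N'}$ are smooth threefolds. An isomorphism $X_N\cong X_{N'}$ induces a projective equivalence of the quartics $F_N$ and $F_{N'}$. The resulting homomorphism from $\Aut(X_N)$ to the stabilizer of the quartic $F_N$ in $\PGL(N^\vee)$ is injective.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:mukai}(ii). If $g\in G_N$ acts on $N$ by a scalar, it preserves the kernel of each form in $N$, so each nonzero $\kappa(\omega)$ is an eigenvector of $g$. The set $\kappa(N)$ is irreducible, so it lies in a single eigenspace. It spans $V$ by~\eqref{eq:deg3}. Hence $g$ is a scalar.
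\end{proof}

\section{Automorphisms}\label{sec:aut}

We first list the nets preserved by a torus. Let $v_{-3},\dots,v_3$ be a basis of $V$, let $e_{-3},\dots,e_3$ be the dual basis, and write $x_i=e_i(x)$ for $x\in V$. For $\tau\in\CC^\times$ let $N_\tau$ be the net spanned by
\begin{equation}\label{eq:net}
\begin{aligned}
\omega_+&=e_0\wedge e_1+e_{-1}\wedge e_2+e_{-2}\wedge e_3,\\
\omega_0&=e_{-1}\wedge e_1+e_{-2}\wedge e_2+\tau\, e_{-3}\wedge e_3,\\
\omega_-&=e_{-1}\wedge e_0+e_{-2}\wedge e_1+e_{-3}\wedge e_2,
\end{aligned}
\end{equation}
and put $X_\tau=X_{N_\tau}$. The net is preserved by the group $\Gm\rtimes\ZZ/2\ZZ$ generated by
\begin{equation}\label{eq:action}
t\colon v_i\mapsto t^iv_i\quad(t\in\Gm)\qquad\text{and}\qquad \iota\colon v_i\mapsto v_{-i}.
\end{equation}
Indeed, $t$ fixes $\omega_0$ and multiplies $\omega_\pm$ by $t^{\mp1}$, while $\iota$ takes $(\omega_+,\omega_0,\omega_-)$ to $-(\omega_-,\omega_0,\omega_+)$. Note that $\iota t\iota=t^{-1}$.

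\begin{proposition}\label{prop:normal-form}
Suppose that $\Gm$ acts faithfully on $\PP(V)$ and preserves a nondegenerate net~$N$. Then, in some basis, the action is given by~\eqref{eq:action} and $N=N_\tau$ with $\tau\in\CC^\times$.
\end{proposition}

\begin{proof}
Lift the action to $V$, and let $n_1\le n_2\le n_3$ be the weights of $N$. By~\eqref{eq:deg2}, the list of weights of $S^2N$ is symmetric about its mean. In increasing order, this list begins with $2n_1,\,n_1+n_2$ and ends with $n_2+n_3,\,2n_3$. So the weights of $N$ have the form $n-m,\,n,\,n+m$, and $\beta$ has weight $-4n$. The weights of $S^3N^\vee$ and of $N\otimes\beta$ are then
\[
-3n+m\cdot(-3,-2,-1,-1,0,0,1,1,2,3)\qquad\text{and}\qquad -3n+m\cdot(-1,0,1).
\]
By~\eqref{eq:deg3}, the weights of $V$ are $m\cdot(-3,\dots,3)$ up to a common shift. We remove the shift by changing the lift. Faithfulness gives $m=1$, so the action is~\eqref{eq:action}.

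The net is spanned by three forms of distinct weights. Each is a combination of monomials $e_i\wedge e_j$ with a fixed sum $i+j$, and needs three monomials to have rank~6. There are three monomials if $|i+j|\le1$, and fewer otherwise. So the forms involve the same monomials as~\eqref{eq:net}, with nine nonzero coefficients.

The six monomials of $\omega_+$ and $\omega_-$ correspond to the pairs of neighbours in the sequence
\[
3,\ -2,\ 1,\ 0,\ -1,\ 2,\ -3 .
\]
Rescaling the $e_i$ in this order, we make their coefficients equal to~1. We may still multiply $e_i$ by $\lambda$ for odd $i$ and by $\lambda^{-1}$ for even $i$. This makes the first two coefficients of $\omega_0$ equal for a suitable $\lambda$, and we divide $\omega_0$ by their common value.
\end{proof}

All the remaining computations use the matrix of values $\omega_k(x,v_i)$. Its rows are indexed by $k=+,0,-$ and its columns by $i=-3,\dots,3$:
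\begin{equation}\label{eq:matrix}
M(x)=\begin{pmatrix}
0&-x_3&-x_2&-x_1&x_0&x_{-1}&x_{-2}\\
-\tau x_3&-x_2&-x_1&0&x_{-1}&x_{-2}&\tau x_{-3}\\
-x_2&-x_1&-x_0&x_{-1}&x_{-2}&x_{-3}&0
\end{pmatrix}.
\end{equation}
We write $M_i(x)$ for the column with index $i$.

\begin{lemma}\label{lem:smooth}
The net $N_\tau$ is nondegenerate for every $\tau\in\CC^\times$. The scheme $X_\tau$ is a smooth threefold if and only if $\tau\neq1$.
\end{lemma}

\begin{proof}
A nonempty closed $\Gm$-invariant subset of a projective variety contains a fixed point. The fixed points of $\PP(N_\tau)$ are the forms~\eqref{eq:net}, which have rank~6, so the net is nondegenerate. For the same reason, $X_\tau$ is a smooth threefold if and only if its tangent space has dimension~3 at each fixed point.

The fixed points of $X_\tau$ are the subspaces spanned by three vectors $v_i$ such that no two indices add up to $0$ or $\pm1$. A triple with indices of both signs would contain $\{-1,3\}$ or $\{1,-3\}$, and neither pair admits a third index. So, up to $\iota$, the fixed points are
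\[
U=\langle v_i,v_2,v_3\rangle,\qquad i\in\{0,1\}.
\]
A tangent vector to $\Gr(3,V)$ at $U$ sends $v_i,v_2,v_3$ to vectors $p,q,r$ in the span of the other four basis vectors. It is tangent to $X_\tau$ if and only if
\[
M_2(p)=M_i(q),\qquad M_3(p)=M_i(r),\qquad M_3(q)=M_2(r).
\]
Written out, these equations are
\[
\begin{array}{r@{\;}l@{\qquad\quad}r@{\;}l}
\multicolumn{2}{c}{i=1}&\multicolumn{2}{c}{i=0}\\[3pt]
(p_{-1},p_{-2},p_{-3})&=(q_0,q_{-1},q_{-2}),&(p_{-1},p_{-2},p_{-3})&=(-q_1,0,q_{-1}),\\
(p_{-2},\tau p_{-3},0)&=(r_0,r_{-1},r_{-2}),&(p_{-2},\tau p_{-3},0)&=(-r_1,0,r_{-1}),\\
(q_{-2},\tau q_{-3},0)&=(r_{-1},r_{-2},r_{-3}),&(q_{-2},\tau q_{-3},0)&=(r_{-1},r_{-2},r_{-3}).
\end{array}
\]
For $i=1$, eight equations express $q$ and $r$ through $p$. The ninth, $q_{-2}=r_{-1}$, becomes $p_{-3}=\tau p_{-3}$. So the tangent space has dimension~3 if $\tau\ne1$, and dimension~4 if $\tau=1$.

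For $i=0$, the equations say that $q_1=-p_{-1}$, $r_{-2}=\tau q_{-3}$, and all coordinates other than these four and $p_1$ vanish. So the dimension is always~3.
\end{proof}

\begin{lemma}\label{lem:quartic}
The cubic map of $N_\tau$ sends $a\omega_++b\omega_0+c\omega_-$ to the vector $(\kappa_{-3},\dots,\kappa_3)$ equal to
\begin{equation}\label{eq:kappa}
\bigl(a^3,\ -\tau a^2b,\ a(\tau b^2-ac),\ b((\tau+1)ac-\tau b^2),\ c(\tau b^2-ac),\ -\tau bc^2,\ c^3\bigr).
\end{equation}
The quartic of $N_\tau$, evaluated at $z=z_+a+z_0b+z_-c\in N_\tau^\vee$, is
\begin{equation}\label{eq:quartic}
F_\tau=(\tau+1)z_0^4+12\tau z_0^2z_+z_-+6\tau^2z_+^2z_-^2=6(z_0^2+\tau z_+z_-)^2+(\tau-5)z_0^4 .
\end{equation}
\end{lemma}

\begin{proof}
The vector~\eqref{eq:kappa} satisfies $(a,b,c)\cdot M(\kappa)=0$, which gives the first claim. Define $\varphi$ by
\[
\varphi(b^4)=\tau+1,\qquad \varphi(ab^2c)=\tau,\qquad \varphi(a^2c^2)=\tau^2,
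\]
and by zero on all other monomials. Among the products of the $\kappa_i$ with $a$, $b$ and $c$, these three monomials occur only in
\[
a\kappa_1=c\kappa_{-1}=\tau ab^2c-a^2c^2\qquad\text{and}\qquad b\kappa_0=(\tau+1)ab^2c-\tau b^4 .
\]
Both are killed by $\varphi$, so $\varphi$ is the functional in~\eqref{eq:deg4}. Expanding $\varphi(z^4)$ gives~\eqref{eq:quartic}.
\end{proof}

\begin{lemma}\label{lem:stabilizer}
The quartics $F_\tau$, $\tau\in\CC^\times$, are pairwise projectively inequivalent. The stabilizer of $F_5$ in $\PGL_3$ is $\PGL_2$. For $\tau\neq5$ the group~\eqref{eq:action} maps isomorphically onto the stabilizer of $F_\tau$.
\end{lemma}

\begin{proof}
The quartic $F_5$ is a double smooth conic, so its stabilizer is $\PGL_2$.

For $\tau\ne5$, formula~\eqref{eq:quartic} splits $F_\tau$ into two distinct conics of the pencil $\langle z_0^2,z_+z_-\rangle$. The only singular members of the pencil are $z_0^2$ and $z_+z_-$, and $z_0^2$ is not a factor. So at least one factor is irreducible, and the splitting into conics is unique. In particular, $F_\tau$ is not equivalent to $F_5$.

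It also follows that an equivalence between $F_\tau$ and $F_{\tau'}$, with $\tau,\tau'\neq5$, preserves the pencil, and hence each of its singular members. Up to the swap of $z_+$ and $z_-$, which is induced by $\iota$, it has the form
\[
(z_+:z_0:z_-)\mapsto(\lambda z_+:z_0:\mu z_-).
\]
Then the triple $(\tau+1,\ \lambda\mu\tau,\ (\lambda\mu\tau)^2)$ is proportional to $(\tau'+1,\ \tau',\ \tau'^2)$. The last two entries give $\lambda\mu\tau=\tau'$, so the triples are equal. Thus $\tau=\tau'$ and $\lambda\mu=1$, and the map is induced by a unique element of $\Gm$.
\end{proof}

Together with Corollary~\ref{cor:quartic}, this gives the automorphism groups.

\begin{corollary}\label{cor:aut}
If $\tau\in\CC\setminus\{0,1,5\}$, then $\Aut(X_\tau)$ is the group $\Gm\rtimes\ZZ/2\ZZ$ of~\eqref{eq:action}. The group $\Aut(X_5)$ embeds into $\PGL_2$.
\end{corollary}

\section{Isomorphism classes}\label{sec:iso}

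Let $X=X_N$ be a prime Fano threefold of genus~12 with a faithful $\Gm$-action. By Theorem~\ref{thm:mukai}, Proposition~\ref{prop:normal-form} and Lemma~\ref{lem:smooth}, it is equivariantly isomorphic to $X_\tau$ for some $\tau\in\CC\setminus\{0,1\}$. We now attach a curve and a quadric to it, without using a basis.

The forms $\omega_+,\omega_0,\omega_-$ are determined up to scalars as the weight vectors of $N$, and $v_0$ spans the kernel of the middle one, $\omega_0$. For $x\in V$ let $\ell_k=\omega_k(x,-)\in V^\vee$ be the three rows of $M(x)$, and let $x^\perp\subset V$ be their common kernel. Put
\[
W=v_0^\perp=\{x\in V\mid x_{-1}=x_1=0\}.
\]
The form $\omega_0$ is symplectic on $V/\langle v_0\rangle$, so it has an inverse $\omega_0^{-1}$ on the dual space. If $x\in W$, the $\ell_k$ belong to this dual space. Define
\[
Q_X=\{x\in\PP(W)\mid\omega_0^{-1}(\ell_+,\ell_-)=0\},\qquad
\Gamma_X=\bigl(\kappa(\PP(N))\cap\PP(W)\bigr)\setminus\{[v_0]\}.
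\]
By Theorem~\ref{thm:mukai}(ii), this construction is functorial for equivariant isomorphisms.

\begin{lemma}\label{lem:pair}
There are weight coordinates $y_0,y_1,y_3,y_5,y_6$ on $\PP(W)$ in which $\Gamma_X$ is the curve~\eqref{eq:gamma}. In any such coordinates $Q_X=Q_u$, where
\begin{equation}\label{eq:u}
u=\frac1{1-\tau}.
\end{equation}
\end{lemma}

\begin{proof}
The vector~\eqref{eq:kappa} lies in $W$ if and only if $a=c=0$ or $ac=\tau b^2$. The first case gives the point $[v_0]$. In the second we put $(a,b,c)=(t_0^2,t_0t_1,\tau t_1^2)$ and obtain~\eqref{eq:gamma} in the coordinates defined by
\[
(x_{-3},x_{-2},x_0,x_2,x_3)=(y_0,\ -\tau y_1,\ \tau^2y_3,\ -\tau^3y_5,\ \tau^3y_6).
\]
Up to sign, $\omega_0^{-1}=v_{-1}\wedge v_1+v_{-2}\wedge v_2+\tau^{-1}v_{-3}\wedge v_3$. Its value on the first and last rows of~\eqref{eq:matrix}, with $x_{\pm1}=0$, is
\[
(x_0^2-x_{-2}x_2)-x_{-3}x_3+\tau^{-1}x_{-2}x_2
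=-\tau^3\bigl((y_0y_6-y_3^2)+(1-\tau)(y_3^2-y_1y_5)\bigr).
\]
Comparison with~\eqref{eq:pencil} gives~\eqref{eq:u}. Finally, a diagonal change of coordinates preserving $\Gamma$ sends $(1:1:1:1:1)$ to a point of its $\Gm$-orbit. So it belongs to $\Gm$ and preserves each $Q_u$.
\end{proof}

\begin{corollary}\label{cor:bijection}
The assignment $X\mapsto Q_X$ is a bijection from the set of isomorphism classes of prime Fano threefolds of genus~$12$ admitting a faithful $\Gm$-action to the set of smooth quadrics containing $\Gamma$. In particular, it does not depend on the choice of the action.
\end{corollary}

\begin{proof}
Each such threefold is isomorphic to some $X_\tau$ with $\tau\in\CC\setminus\{0,1\}$, and all these values occur by Lemma~\ref{lem:smooth} and Theorem~\ref{thm:mukai}(i). By Corollary~\ref{cor:quartic} and Lemma~\ref{lem:stabilizer}, the isomorphism class of the threefold determines $\tau$. It remains to note that~\eqref{eq:u} maps $\CC\setminus\{0,1\}$ bijectively onto $\PP^1\setminus\{0,1,\infty\}$.
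\end{proof}

Thus $X^\m(u)=X_\tau$ with $\tau=1-1/u$. The value $\tau=5$ corresponds to $u=-1/4$.

\begin{proposition}\label{prop:mu}
We have $X^\m(-1/4)\cong X^\MU$ and $\Aut(X^\MU)\cong\PGL_2$.
\end{proposition}

\begin{proof}
The group $\PGL_2$, and so its maximal torus, acts faithfully on $X^\MU$. Hence $X^\MU\cong X_\tau$ for some $\tau$, and $\dim\Aut(X_\tau)\ge3$. By Corollary~\ref{cor:aut}, this forces $\tau=5$ and $\Aut(X_5)\cong\PGL_2$.
\end{proof}

Corollaries~\ref{cor:aut} and~\ref{cor:bijection} and Proposition~\ref{prop:mu} together prove Theorem~\ref{main}.

\section{Concluding remarks}\label{sec:remarks}

In~\cite{KP18} the quadric arises as the image of the double projection from a conic. This map also has a simple description in terms of the net. Let $X=X_\tau$ with $\tau\neq0,1$, and put
\[
C=\{U\in X\mid v_0\in U\}.
\]
This set is invariant under the group~\eqref{eq:action}.

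\begin{proposition}\label{prop:projection}
The set $C$ is a smooth conic. The rule $U\mapsto U\cap W$ defines a birational map $\xi\colon X\dashrightarrow Q_X$. It is given by five linearly independent anticanonical sections vanishing doubly along $C$, and it contracts a surface onto $\Gamma_X$.
\end{proposition}

\begin{proof}
If $U\in X$ contains $x$, then $U\subset x^\perp$. So $C$ is the section of the quadric $\Gr(2,W/\langle v_0\rangle)$ by the plane
\[
p_{-2,3}=p_{-3,2}=p_{-2,2}+\tau p_{-3,3}=0,
\]
where the $p_{i,j}$ are the Pl\"ucker coordinates. This is the smooth conic $p_{-3,-2}\,p_{2,3}=\tau p_{-3,3}^2$.

Consider the anticanonical sections $s_j=(e_{-1}\wedge e_1\wedge e_j)|_U$, where $j\in\{0,\pm2,\pm3\}$. They are the coordinates of a vector that spans $U\cap W$ if $\dim(U\cap W)=1$, and is zero otherwise. Both $e_{-1}$ and $e_1$ vanish on every $U\in C$, so the $s_j$ vanish doubly along $C$.

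Let $x\in Q_X$ be general. The minor of~\eqref{eq:matrix} on the columns $-3,-2,2$ equals $x_3(x_{-2}x_2-\tau x_{-3}x_3)\ne0$, so $\ell_+,\ell_0,\ell_-$ are linearly independent on $W$. Hence
\[
\dim x^\perp=4,\qquad x^\perp\cap W=\langle x,v_0\rangle .
\]
We have $\omega_0^{-1}(\ell_0,\ell_\pm)=0$ because $\ell_\pm(x)=0$, and $\omega_0^{-1}(\ell_+,\ell_-)=0$ because $x\in Q_X$. So the span of the $\ell_k$ is Lagrangian, and therefore $\omega_0$ vanishes on $x^\perp$.

Thus the subspaces $U\in X$ containing $x$ correspond to the planes in the three-dimensional space $x^\perp/\langle x\rangle$ that are isotropic for $\omega_+$ and $\omega_-$. These are two linear conditions on a point of $\PP^2$, so they define a nonempty linear subspace. No such $U$ contains $v_0$, since it would then lie in $x^\perp\cap W$. The linear subspace therefore misses a line, and is a single point $U_x$. Moreover $U_x\cap W=\langle x\rangle$, that is, $\xi(U_x)=x$. As $X$ and $Q_X$ are irreducible threefolds, $\xi$ maps $X$ birationally onto $Q_X$. In particular, the $s_j$ are linearly independent. Anticanonical divisors on $X$ are reduced and irreducible, so the base locus of $\xi$ has dimension at most~1.

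Now let $x\in\Gamma_X$. It lies in the kernel of a nonzero form of the net, so $\dim x^\perp\ge5$. The subspaces $U\in X$ containing $x$ then include a section of $\Gr(2,4)$ by three hyperplanes. Hence the variety $\{(x,U)\in\Gamma_X\times X\mid x\in U\}$ has a component of dimension at least~2 that dominates $\Gamma_X$. This component is finite over $X$, because $\Gamma_X$ lies in no plane. Its image in $X$ is thus not contained in the base locus, and $\xi$ maps it onto $\Gamma_X$. Since $\xi$ is birational, this image is a surface.
\end{proof}

\begin{remark}
The bijection of~\cite{KP18} is defined as follows. One takes the $\Aut(X)$-invariant smooth conic on $X$, or any smooth conic if $X\cong X^\MU$. The complete linear system of anticanonical divisors singular along it maps $X$ to $\PP^4$. The quadric is the image of this map, and the sextic is the image of the only divisor that it contracts. By Corollary~\ref{cor:aut}, the conic $C$ is of the required kind. By Proposition~\ref{prop:projection}, the five sections $s_j$ form a basis of that linear system, and the resulting pair is $(Q_X,\Gamma_X)$. So the two bijections coincide, and $X^\m(u)$ denotes the same threefold here as in~\cite{KP18}.
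\end{remark}

\end{document}
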